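\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem*{restated}{Theorem 1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{The Exact Communication Cost of Arithmetic Secure Multiplication with an Honest Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $n=2t+1$ parties holds secret shares of two values and wants shares of their product, while any $t$ of the parties learn nothing in the information theoretic sense. This step dominates the communication of general secure computation. Its amortized cost has been lowered from $6$ to $5.5$ and then, by the ATLAS protocol, to $4$ field elements per party. Known lower bounds give the order of growth but not the constant. We show that $4$ is optimal for arithmetic protocols, meaning protocols that use the field only through its operations, as all of the above do. The minimum total cost is exactly $2n(n-1)/(t+1)$ elements per multiplication. The lower bound allows any linear threshold scheme, any number of rounds, any batch size and messages of any algebraic degree. Generating a threshold-shared Beaver triple costs exactly twice as much. We also prove two results without the arithmetic restriction. Degree reduction, the interactive step of the protocols above, costs exactly $2n(n-1)/(n-t)$ elements for all $1\le t\le n-2$. Multiplication costs at least $2n$ elements, which is exact for three parties. For multiplication by non-arithmetic protocols with $n\ge5$, a factor smaller than two remains open.
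\end{abstract}

\section{Introduction}
We study $n$ parties who are connected by private channels and evaluate an arithmetic circuit on confidential data. Up to $t$ of them may collude and have unlimited computing power. Privacy is achievable for all circuits exactly when $t<n/2$~\cite{BGW,CCD}, and we focus on the extreme case $n=2t+1$.

The standard protocols work gate by gate. The value on each wire is encoded with a linear secret sharing scheme, such as Shamir's~\cite{Shamir}. Additions are then local, and each multiplication calls a subprotocol that turns shares of $x$ and $y$ into shares of $xy$. We ask how many field elements this subprotocol must send when its cost may be spread over many multiplications. Example~\ref{ex:three} shows the classical solution.

\begin{example}[Resharing]\label{ex:three}
Let $n=3$ and $t=1$. The secrets are $x=f(0)$ and $y=g(0)$, where $f$ and $g$ are polynomials of degree at most one, and party $j$ holds $f(j)$ and $g(j)$. Interpolation gives
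\[
xy=3f(1)g(1)-3f(2)g(2)+f(3)g(3).
\]
Each party knows one term. It shares that term with a new random line and sends one share to each of the other two parties. Every party then adds its three shares. Six elements are sent.
\end{example}

For general $n$, resharing sends $n(n-1)$ elements. Treating several products together reduces this to a linear number.

\begin{example}[Batching]\label{ex:five}
Let $n=5$ and $t=2$, where resharing sends $20$ elements per product. Take three products, and let $Z_{j1},Z_{j2},Z_{j3}$ be the terms known to party $j$. This party draws $r_0,r_1$ at random and sends to party $k$ the value at $k$ of
\[
P_j(\theta)=r_0+r_1\theta+Z_{j1}\theta^2+Z_{j2}\theta^3+Z_{j3}\theta^4 .
\]
Party $k$ adds its five values and shares the sum with a random quadratic polynomial. The three products are fixed linear combinations of the five sums, so the parties obtain shares of them locally. The cost is $40/3$ per product.
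\end{example}

We will show that in every arithmetic protocol for Example~\ref{ex:five}, any three parties exchange at least $4$ elements per product among themselves. There are ten such triples and each link lies in three of them, so $40/3$ is optimal.

The difficulty is that the inputs are strongly correlated. Once the view of a coalition of size $t$ is fixed, each honest party's input determines all the others. Thus there is no independent honest data whose entropy could be counted. We instead compare nearby executions. We perturb $x$ without changing the view of one coalition, and then perturb $y$ without changing the view of a disjoint coalition. The two perturbations interact only at the one remaining party.

\subsection{Contributions}
We make three contributions.
\begin{enumerate}
\item \emph{Exact cost for arithmetic protocols:} For $n=2t+1$, multiplication costs exactly $4t/(t+1)$ elements per party (Theorem~\ref{thm:mult}). In particular, the constant $4$ of ATLAS~\cite{ATLAS} cannot be improved in this model. A threshold-shared Beaver triple costs exactly $8t/(t+1)$ elements per party (Theorem~\ref{thm:triple}).
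\item \emph{Exact cost of degree reduction for all protocols:} We find the cost of converting additive shares into threshold shares, over any field with more than $n$ elements and for every $1\le t\le n-2$ (Theorem~\ref{thm:degree}).
\item \emph{A multiplication bound for all protocols:} For $n=2t+1$, the messages sent and received by each party total at least $4$ elements per product (Theorem~\ref{thm:general}). Hence the protocol of Example~\ref{ex:three} is optimal among all three-party protocols.
\end{enumerate}

\subsection{Related work}
Resharing goes back to~\cite{BGW,CCD}, and the form in Example~\ref{ex:three} is from~\cite{GRR}. Damg{\aa}rd and Nielsen~\cite{DN} reached a linear cost of $6$ elements per party. Goyal, Song and Zhu~\cite{GSZ} obtained $5.5$, and Goyal et al.~\cite{ATLAS} obtained $4$ with ATLAS. Smaller costs are known with pseudorandom generators~\cite{ATLAS}, with a lower collusion threshold~\cite{FY}, or when preprocessing is not counted~\cite{TurboPack}. We allow none of these.

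Damg{\aa}rd, Nielsen, Polychroniadou and Raskin~\cite{DNPR} formalized gate-by-gate protocols and proved that they send $\Omega(n)$ bits per multiplication. This is the closest earlier result, and our aim is to find the constant. Damg{\aa}rd, Larsen and Nielsen~\cite{DLN} removed the gate-by-gate assumption for certain circuits, again up to a constant factor; see also~\cite{DLS}. Like these works, we split the parties into two coalitions and one remaining party. Data, Prabhakaran and Prabhakaran~\cite{DPP} developed entropy bounds for three-party computation.

For the summation of independent inputs, Chor and Kushilevitz~\cite{CK} found the minimum number of messages. Sun~\cite{Sun} recently found the amortized cost: it is $n(n-1)/(n-t)$ when one party learns the sum, and $n-1$ more when all do. Our results differ in that the output stays hidden and, for multiplication, the inputs are correlated. We use Sun's method of averaging over honest sets. The proof of Theorem~\ref{thm:degree} also uses the recoverability argument of~\cite{CK,Sun} and the partition bound for secret key agreement of Csisz\'ar and Narayan~\cite{CN}.

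The arithmetic model, and the use of partial derivatives to prove lower bounds in it, follow Applebaum, Avron and Brzuska~\cite{AAB}. The conditionally independent copy used for Theorem~\ref{thm:general} is a standard device in information inequalities~\cite{ZY}.

Our matching protocol is assembled from known parts and has the leading cost of ATLAS. Its first round uses the ramp encoding of communication efficient secret sharing~\cite{HLKB}, which is the first block of a Staircase code~\cite{BR}. A similar two-round pattern appears in secure repair~\cite{HB}. The new content of this paper is in the lower bounds.

\subsection{Organization}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:protocol} gives the protocol that attains the bounds. Section~\ref{sec:arith} treats arithmetic protocols and Section~\ref{sec:all} treats arbitrary ones. Section~\ref{sec:conc} lists open problems. The Appendix proves Theorem~\ref{thm:triple}.

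\section{System Model}\label{sec:model}

\subsection{Communication model}
Each party has an input and finitely many independent private random choices. There is no trusted setup. A protocol is a fixed finite sequence of messages, each with a prescribed sender, receiver and length. The \emph{view} of a party consists of its input, its randomness and the messages it has received. Its messages and its output are functions of its view. All parties follow the protocol, and a coalition $\cT$ of at most $t$ parties may pool its views. We take $t\ge1$ throughout.

Lengths and entropies are measured in symbols of the field $\F=\F_q$. The \emph{cost} $C$ is the total length of all messages, including those that do not depend on the inputs. For a set $\cH$ of parties, let $C(\cH)$ be the total length of the messages with both ends in $\cH$. Put $m=n-t$. Every link lies in a fraction $m(m-1)/(n(n-1))$ of the sets of size $m$. Therefore, for $m\ge2$,
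\begin{equation}\label{eq:avg}
C\ \ge\ \frac{n(n-1)}{m(m-1)}\,\min_{|\cH|=m}C(\cH).
\end{equation}

\subsection{Secret sharing}
A \emph{linear threshold scheme} is a vector space $\cC$ of tuples $(s,s_1,\dots,s_n)$, called \emph{sharings}. The secret $s$ lies in $\F^L$, and the share $s_j$ is a vector of any length. We require two properties.
\begin{enumerate}
\item[(S1)] For every $s$ and every set of at most $t$ parties, some sharing of $s$ has zero shares on that set.
\item[(S2)] For every set of $t+1$ parties, $s$ is a linear function of their shares.
\end{enumerate}
By (S1), any $t$ shares of a uniform sharing are independent of its secret. Examples are replicated sharing and Shamir's scheme applied to each of the $L$ coordinates. We write $x*y$ for the coordinatewise product and $\mathbf 1$ for the all-one vector.

\subsection{Tasks and security}
We consider three tasks, each on a batch of size $L$.
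\begin{itemize}
\item \emph{Multiplication.} The input is a pair $X=(f,g)$ of independent uniform sharings with secrets $x$ and $y$. Party $j$ holds $(f_j,g_j)$. The output is a sharing $w$ of $x*y$.
\item \emph{Degree reduction.} The input is $X=(Z_1,\dots,Z_n)$, where party $j$ holds $Z_j$ and the $Z_j$ are independent and uniform in $\F^L$. The output is a sharing of $\sum_jZ_j$. For $n=2t+1$ this is the conversion of a uniform Shamir sharing of degree $2t$ into one of degree $t$.
\item \emph{Triple generation}~\cite{Beaver}. There is no input. The output consists of sharings of $a$, $b$ and $a*b$, where $a$ and $b$ are read from the outputs of a fixed set of $t+1$ parties.
\end{itemize}
A protocol is \emph{$\varepsilon$-secure} if its output is wrong with probability at most $\varepsilon$ and the view $A$ of every coalition $\cT$ satisfies the following condition. For the first two tasks, $(X,A)$ is within statistical distance $\varepsilon$ of $(X,\mathrm{Sim}(X_\cT))$, where $\mathrm{Sim}$ is a randomized function of the coalition's inputs $X_\cT$. For the third, $(a,b,A)$ is within $\varepsilon$ of $(a',b',A)$, where $(a',b')$ is uniform and independent of $A$. The usual simulation-based definitions imply these conditions.

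\subsection{Arithmetic protocols}
An \emph{arithmetic protocol} is specified once for all large prime fields. Its scheme $\cC$ is defined over $\Q$, and its random choices are uniform field elements. Each symbol that a party sends or outputs is a fixed rational function, with coefficients in $\Q$, of the symbols in its view. No denominator vanishes identically when the earlier messages are substituted. The protocol is \emph{secure} if, for some $\varepsilon<1$, its reduction modulo $p$ is $\varepsilon$-secure for infinitely many primes $p$. A division by zero counts as an error.

There is no limit on the degrees of the functions or on the number of rounds. The semi-honest protocols of~\cite{BGW,GRR,DN,GSZ,ATLAS} are all arithmetic.

\section{Our Results}\label{sec:results}
In each theorem the lower bound holds for every $L$ and every linear threshold scheme. ``Attained'' means attained with $\varepsilon=0$, for Shamir's scheme, whenever $q>n$ and $n-t$ divides $L$.

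\begin{theorem}[Cost of arithmetic multiplication]\label{thm:mult}
Let $n=2t+1$. Every secure arithmetic multiplication protocol satisfies
\[
C\ \ge\ \frac{2n(n-1)}{t+1}\,L .
\]
The bound is attained by an arithmetic protocol with two rounds.
\end{theorem}

\begin{theorem}[Cost of arithmetic triple generation]\label{thm:triple}
Let $n=2t+1$. Every secure arithmetic triple generation protocol satisfies $C\ge 4n(n-1)L/(t+1)$. The bound is attained by an arithmetic protocol.
\end{theorem}

The next two theorems hold over every finite field and place no restriction on how messages are computed. In both, $\gamma_n(\varepsilon)$ depends only on $n$ and $\varepsilon$, equals $0$ at $\varepsilon=0$, and tends to $0$ with $\varepsilon$.

\begin{theorem}[Cost of degree reduction]\label{thm:degree}
Let $1\le t\le n-2$. Every $\varepsilon$-secure degree reduction protocol satisfies
\[
C\ \ge\ \Big(\frac{2n(n-1)}{n-t}-\gamma_n(\varepsilon)\Big)L .
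\]
The bound is attained.
\end{theorem}

\begin{theorem}[Multiplication by arbitrary protocols]\label{thm:general}
Let $n=2t+1$. In every $\varepsilon$-secure multiplication protocol, the messages sent and received by each party have total length at least $(4-\gamma_n(\varepsilon))L$. Consequently $C\ge(2n-n\gamma_n(\varepsilon)/2)L$. For $n=3$ the bound $6L$ is attained.
\end{theorem}

Table~\ref{tab:cost} compares these bounds with the known protocols. A gate-by-gate protocol over a linear threshold scheme can improve on the constant of ATLAS only by giving up both arithmetic messages and general-purpose degree reduction. Even then it can gain at most a factor of two.

\begin{table}[h]
\centering
\begin{tabular}{l|l|c}
 & Result & Elements per party and product\\ \hline
Upper bounds & Resharing~\cite{GRR} & $n-1$\\
 & Damg{\aa}rd and Nielsen~\cite{DN} & $6$\\
 & Goyal, Song and Zhu~\cite{GSZ} & $5.5$\\
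 & ATLAS~\cite{ATLAS} & $4$\\
 & Section~\ref{sec:protocol} & $4t/(t+1)$\\ \hline
Lower bounds & Arithmetic protocols (Theorem~\ref{thm:mult}) & $4t/(t+1)$\\
 & Any degree reduction (Theorem~\ref{thm:degree}) & $4t/(t+1)$\\
 & Any protocol (Theorem~\ref{thm:general}) & $2$
\end{tabular}
\caption{The cost $C/(nL)$ for $n=2t+1$. The entries $6$, $5.5$ and $4$ are limits for large $n$.}
\label{tab:cost}
\end{table}

\section{The Two-Round Protocol}\label{sec:protocol}
This section proves all the attainment claims. It suffices to take $L=m$, since larger batches can be split. Fix distinct nonzero points $\alpha_1,\dots,\alpha_n$. For the arithmetic version take $\alpha_j=j$.

Let $\Lambda$ be the $m\times n$ matrix that maps the values $P(\alpha_1),\dots,P(\alpha_n)$ of a polynomial of degree less than $n$ to its top $m$ coefficients. A nonzero vector in the kernel of $\Lambda$ comes from a polynomial of degree less than $t$, so it has more than $m$ nonzero entries. Hence any $m$ columns of $\Lambda$ are independent.

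\subsection{Degree reduction}
\noindent\emph{Round 1:} Party $j$ forms a polynomial $P_j$ of degree less than $n$ whose top $m$ coefficients are $Z_j$ and whose other $t$ coefficients are uniform. It sends $P_j(\alpha_k)$ to each party $k$. Party $k$ computes $\sigma_k=\sum_jP_j(\alpha_k)$.

\noindent\emph{Round 2:} Party $k$ draws a uniform polynomial $Q_k$ of degree at most $t$ with $Q_k(0)=\sigma_k$. It sends $Q_k(\alpha_j)$ to each party $j$.

\noindent\emph{Decoding:} Party $j$ outputs $\Lambda\,(Q_1(\alpha_j),\dots,Q_n(\alpha_j))^{\mathsf T}$.

The outputs are Shamir shares of $\Lambda(\sigma_1,\dots,\sigma_n)^{\mathsf T}=\sum_jZ_j$. A coalition receives at most $t$ values of each honest polynomial. The $t$ random coefficients make these values uniform and independent of everything that precedes them, so privacy is perfect. The cost is $2n(n-1)$ for $m$ outputs.

\subsection{Multiplication and triples}
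Let $n=2t+1$, and let $\ell_1,\dots,\ell_n$ be the coefficients that interpolate a polynomial of degree at most $2t$ at zero. To multiply, run the protocol above on $Z_j=\ell_j\,f_j*g_j$. The privacy argument holds for any inputs.

To generate a sharing of a uniform vector $a\in\F^m$, each party Shamir-shares one uniform element, and all parties apply $\Lambda$ to the shares they hold. At least $m$ of the shared elements are independent of the coalition's view, and any $m$ columns of $\Lambda$ are independent. So $a$ is uniform and independent of that view. This costs $n(n-1)$. Generating $a$ and $b$ and then multiplying them costs $4n(n-1)$ for $m$ triples.

\section{Lower Bound for Arithmetic Protocols}\label{sec:arith}
We now prove the lower bound in the main theorem.
\begin{restated}
Let $n=2t+1$. Every secure arithmetic multiplication protocol satisfies $C\ge 2n(n-1)L/(t+1)$.
\end{restated}
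The proof has three parts. We translate privacy into the existence of derivations, prove a dimension bound for linear constraints on a graph, and apply that bound to the linearized protocol.

\subsection{From privacy to derivations}
Let $K$ be the field of rational functions over $\Q$ whose variables are linear coordinates on the input space $\cC\times\cC$ and the random elements of all parties. Every symbol in the protocol is an element of $K$. For a set $\mathcal B$ of parties, let $K_{\mathcal B}$ be the subfield generated by the symbols in their views.

A \emph{derivation} is a $\Q$-linear map $D:K\to K$ with $D(uv)=uDv+vDu$. We apply it to vectors coordinatewise. Its values on the variables can be chosen freely, and the chain rule determines the rest. We use the following fact, which holds in characteristic zero~\cite[Ch.~VIII, \S5]{Lang}. If $u_1,\dots,u_r\in K$ are algebraically independent over a subfield $K'$, then some derivation vanishes on $K'$ and takes any prescribed values at $u_1,\dots,u_r$.

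\begin{lemma}\label{lem:der}
A secure arithmetic multiplication protocol has the following properties.
\begin{enumerate}
\item[(a)] Its output $w$ is a sharing of $x*y$ over $K$.
\item[(b)] If $|\cT|\le t$ and $\xi,\eta$ are sharings over $\Q$ with zero shares on $\cT$, then some derivation $D$ vanishes on $K_\cT$ and satisfies $Df=\xi$ and $Dg=\eta$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By the Schwartz--Zippel lemma, a fixed nonzero element of $K$ is defined and nonzero at a uniform point modulo $p$ with probability $1-O(1/p)$. Statement (a) is a finite list of linear equations in $w$ and $x*y$. If one of them failed in $K$, the error probability would tend to $1$.

For (b), choose linear coordinates $(u_0,u)$ on $\cC\times\cC$ such that $u_0$ is a basis of the linear forms spanned by the input shares of $\cT$. We claim that the entries of $u$ are algebraically independent over $K_\cT$. Suppose not, and let $A$ list the symbols in the view of $\cT$. After clearing denominators, there is an integer polynomial $R$ with $R(A,u)=0$ such that some coefficient $R_0(A)$ of $R(A,\cdot)$ is nonzero in $K$.

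Consider the event that $R(A,u)=0$ and $R_0(A)\ne0$ modulo $p$. In the real protocol it has probability $1-O(1/p)$. A simulated view is independent of the uniform vector $u$, so in the simulation it has probability $O(1/p)$. This contradicts $\varepsilon<1$ and proves the claim.

Now choose $D$ to vanish on $K_\cT$ and to send $u$ to the $u$-coordinates of $(\xi,\eta)$. Both $Du_0$ and the $u_0$-coordinates of $(\xi,\eta)$ are zero, so $D(f,g)=(\xi,\eta)$.
\end{IEEEproof}

\subsection{A dimension bound}
Consider a loopless multigraph with $m\ge2$ vertices and $c$ edges. For $z\in K^c$, let $z_j$ be the restriction of $z$ to the edges at vertex $j$.

\begin{lemma}\label{lem:dim}
Let $Y=Y_0\oplus Y_1$ be a vector space over $K$, with $d_0=\dim Y_0$ and $d_1=\dim Y_1$ finite. For each vertex $j$, let $N_j$ be a vector space of pairs $(z_j,\kappa)$ with $\kappa\in Y$. Assume the following.
\begin{enumerate}
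\item[(i)] If $z\in K^c$ and $(z_j,\kappa_j)\in N_j$ for all $j$, then all $\kappa_j$ equal one element of $Y_0$. Every element of $Y_0$ arises in this way.
\item[(ii)] For every vertex $i$ and every $u\in Y_1$, there is $z\in K^c$ with $(z_j,u)\in N_j$ for all $j\ne i$.
\end{enumerate}
Then $c\ge(m-1)(d_0+2d_1)$.
\end{lemma}
\begin{IEEEproof}
For $(z,\kappa)\in K^c\oplus Y$, write $\pi_j(z,\kappa)=(z_j,\kappa)$. Let $W$ be the set of vectors $v$ with $\pi_jv\in N_j$ for all $j$. Choosing one element of each $N_j$ and requiring agreement at the two ends of each edge imposes $c$ linear conditions. By (i), the solutions correspond exactly to the elements of $W$. Hence
\begin{equation}\label{eq:count}
c\ \ge\ \sum_j\dim N_j-\dim W,\qquad \dim W\ge d_0 .
\end{equation}

Apply (ii) to a basis of $Y_1$. This gives, for each $i$, a subspace $B_i\subseteq K^c\oplus Y$ that projects isomorphically onto $Y_1$ and has $\pi_jB_i\subseteq N_j$ for all $j\ne i$.

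The sum $G=W+\sum_iB_i$ is direct. Indeed, suppose $v+\sum_ib_i=0$ with $v\in W$ and $b_i\in B_i$. Applying $\pi_j$ shows that $\pi_jb_j\in N_j$, because all the other terms lie in $N_j$. So $b_j\in W$. Its $Y$-component then lies in $Y_0\cap Y_1=0$, and therefore $b_j=0$.

The space $G$ projects onto $Y$. The kernel $G^0$ of this projection is a subspace of $K^c$ with
\[
\dim G^0=\dim W+md_1-d_0-d_1 .
\]
The space $\pi_jG$ lies in $N_j+\pi_jB_j$, projects onto $Y$, and contains $\pi_jG^0$ in the kernel of that projection. Thus $\dim N_j+d_1\ge d_0+d_1+\dim\pi_jG^0$.

Choose $\dim G^0$ edges whose coordinates are linearly independent on $G^0$. Then $\dim\pi_jG^0$ is at least the number of chosen edges at $j$. Each edge has two ends, so $\sum_j\dim\pi_jG^0\ge2\dim G^0$. Substituting in~\eqref{eq:count} gives
\[
c\ \ge\ md_0+2\dim G^0-\dim W=(m-2)d_0+\dim W+2(m-1)d_1\ \ge\ (m-1)(d_0+2d_1).
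\]
\end{IEEEproof}

\subsection{Proof of the lower bound}\label{sec:mainproof}
\begin{IEEEproof}
Fix a coalition $\cT$ of size $t$ and its complement $\cH$, of size $m=t+1$. Form a multigraph on $\cH$ with one edge for each symbol sent inside $\cH$, so that $c=C(\cH)$. For $j\in\cH$, let $\rho_j$ be the linear map of (S2) that recovers a secret from the shares of $\cT$ and the share of $j$.

\emph{Step 1: the local spaces.} A \emph{perturbation} of party $j\in\cH$ assigns an element $\dot v\in K$ to each symbol $v$ in its view. For each symbol $v=\varphi(v_1,\dots,v_r)$ that $j$ sends or outputs, set
\[
\dot v=\sum_{l=1}^r\frac{\partial\varphi}{\partial v_l}(v_1,\dots,v_r)\,\dot v_l .
\]
These partial derivatives lie in $K_{\{j\}}$. Call the perturbation \emph{silent} if $\dot v=0$ for every symbol that $j$ sends to or receives from $\cT$. Its \emph{trace} is the pair $(z_j,\kappa)$, where $z_j$ lists $\dot v$ on the edges at $j$, and $\kappa=\rho_j(0,\dot w_j)\in K^L$.

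By (S1), there is a sharing $\xi$ of $\mathbf 1$ over $\Q$ with zero shares on $\cT$. Define
\begin{align*}
N_j&=\{\text{traces of silent perturbations with }\dot f_j=0,\ \dot g_j=0\},\\
S_j&=\{\text{traces of silent perturbations with }\dot f_j=\xi_j,\ \dot g_j=0\}.
\end{align*}
Both sets are projections of the solution sets of linear systems over $K_{\{j\}}$, and the two systems have the same homogeneous part. Gaussian elimination therefore gives a matrix $M_j$ and a vector $e_j$, with entries in $K_{\{j\}}$, such that
\begin{equation}\label{eq:local}
N_j=\{v:M_jv=0\},\qquad S_j=\{v:M_jv=e_j\}.
\end{equation}
We verify the hypotheses of Lemma~\ref{lem:dim} for $Y_0=0$ and $Y_1=K^L$.

\emph{Step 2: hypothesis (i).} Suppose $(z_j,\kappa_j)\in N_j$ for all $j\in\cH$, and choose perturbations with these traces. Define a derivation $D'$ that is zero on the inputs and on the random elements of $\cT$, and has $D'r=\dot r$ for each random element $r$ of a party in $\cH$.

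Go through the messages in the order they are sent. A symbol sent by a party of $\cT$ is a function of symbols on which $D'$ vanishes, so $D'$ vanishes on it too. This agrees with the value that a silent perturbation of the receiver assigns to it. A symbol $v$ sent by $j\in\cH$ has $D'v=\dot v$ by the chain rule. This value is zero if the receiver is in $\cT$. Otherwise it equals the receiver's value, since both are the same entry of $z$.

By induction, $D'$ vanishes on $K_\cT$ and $D'w_j=\dot w_j$ for all $j\in\cH$. Lemma~\ref{lem:der}(a) gives
\[
\kappa_j=\rho_j(D'w_\cT,D'w_j)=D'(x*y)=0 .
\]

\emph{Step 3: perturbing $x$.} By Lemma~\ref{lem:der}(b), some derivation $D$ vanishes on $K_\cT$ and has $Df=\xi$ and $Dg=0$. Setting $\dot v=Dv$ gives a silent perturbation of every $j\in\cH$, and
\[
\rho_j(0,Dw_j)=D(x*y)=\mathbf 1*y=y .
\]
Let $z\in K^c$ list the values of $D$ on the edges. Then
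\begin{equation}\label{eq:first}
M_j(z_j,y)=e_j\qquad\text{for all }j\in\cH .
\end{equation}

\emph{Step 4: perturbing $y$.} Fix $i\in\cH$ and $u\in\Q^L$. The set $\cH\setminus\{i\}$ has exactly $t$ members, so it is also a coalition. By (S1) and Lemma~\ref{lem:der}(b), some derivation $\Delta$ vanishes on $K_{\cH\setminus\{i\}}$ and has $\Delta y=u$.

For $j\ne i$, the entries of $M_j$ and $e_j$ lie in that subfield. Applying $\Delta$ to~\eqref{eq:first} gives $M_j(\Delta z_j,u)=0$. By~\eqref{eq:local}, $(\Delta z_j,u)\in N_j$ for all $j\ne i$. This is hypothesis (ii) for $u\in\Q^L$, and it extends to $K^L$ by linearity.

Lemma~\ref{lem:dim} now gives $C(\cH)\ge2(m-1)L$. This holds for every $\cH$ of size $m$, so~\eqref{eq:avg} gives $C\ge2n(n-1)L/m$.
\end{IEEEproof}

\section{Lower Bounds for All Protocols}\label{sec:all}
In this section $\varepsilon\le1/10$, and $\delta$ denotes a quantity of order $(\varepsilon+h(\varepsilon))L$, where $h$ is the binary entropy function. The implied constant depends only on $n$ and may change from line to line.

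We use two standard estimates for a variable $S$ with at most $q^{nL}$ values. If $S$ can be guessed from $V$ with error probability $O(\varepsilon)$, then $H(S|V)\le\delta$ by Fano's inequality. If the joint law of $(S,V)$ changes by $O(\varepsilon)$ in statistical distance, then $H(S|V)$ changes by at most $\delta$, whatever the alphabet of $V$~\cite{AS}.

\subsection{An inequality for interactive protocols}
Fix a set $\cT$ and partition the other parties into groups. Let $X$ denote all the inputs, which may be correlated. At any point of the execution, we use the following notation:
\begin{itemize}
\item $A$ is the view of $\cT$, and $V_j$ is the view of group $j$;
\item $U_j$ consists of the inputs of group $j$ and its messages to and from $\cT$;
\item $E$ lists the messages between different groups, and $E_j$ those with one end in group $j$.
\end{itemize}
For fixed values of $(X,A,E)$, the condition that group $j$ behaves consistently with them involves only $U_j$, $E_j$ and the randomness of that group. The joint law of $(X,A,E)$ and the randomness thus has one such factor for each group. This gives the usual rectangle properties.
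\begin{enumerate}
\item[(R1)] Given $(U_j,E_j)$, the view $V_j$ is independent of $(X,A,E)$.
\item[(R2)] If the parties' inputs are independent, then given $(A,E_j)$, the view $V_j$ is independent of the views of the other groups.
\end{enumerate}

\begin{lemma}\label{lem:pot}
At the end of the protocol, the total length of $E$ is at least
\[
\Psi=\sum_jH(E_j|U_j)-H(E|A,X).
\]
\end{lemma}
\begin{IEEEproof}
Initially $\Psi=0$. We bound its change when one message $M$ is sent, with all variables taken just before the message. If group $j$ sends $M$, then (R1) gives
\begin{equation}\label{eq:same}
H(M|A,X,E)=H(M|U_j,E_j).
\end{equation}
If the receiver is another group $k$, then $\Psi$ grows by
\[
H(M|U_j,E_j)+H(M|U_k,E_k)-H(M|A,X,E)=H(M|U_k,E_k),
\]
which is at most the length of $M$. If the receiver is in $\cT$, then by~\eqref{eq:same} the change is
\[
I(M;E|A,X)-I(M;E_j|U_j)=H(M|A,X)-H(M|U_j).
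\]
This is at most zero, because $U_j$ is a function of $(A,X)$.

A message from $\cT$ to group $j$ is a function of $A$. It only adds conditioning to $H(E_j|U_j)$, so it cannot increase $\Psi$. Messages inside $\cT$ or inside a group do not affect $\Psi$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:degree}}
\begin{IEEEproof}
Fix $\cT$ of size $t$, and let each of the $m\ge2$ parties in its complement $\cH$ be a group. Put $Z=(Z_j)_{j\in\cH}$, and let $S$ be the sum of all $n$ inputs. The view $A$ contains the inputs of $\cT$. Privacy gives
\begin{equation}\label{eq:priv}
H(Z|A)\ge mL-\delta,\qquad H(S|A)\ge L-\delta .
\end{equation}

For each $k\in\cH$, the outputs of $\cT\cup\{k\}$ determine $S$ except with probability $\varepsilon$. With (R1), this gives $H(S|A,Z_k,E_k)\le\delta$. Now fix $j\in\cH$ and use any $k\ne j$. Since $S$ and the other inputs determine $Z_j$, we get $H(Z_j|A,E,Z_{\cH\setminus\{j\}})\le\delta$. By (R2), $H(Z_j|A,E_j)\le\delta$. It follows that
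\begin{equation}\label{eq:rec}
H(S|A,E_j)\le\delta,\qquad H(Z|A,E)\le\delta .
\end{equation}

Equations~\eqref{eq:priv} and~\eqref{eq:rec} imply $I(E;Z|A)\ge mL-\delta$ and $I(E_j;S|A)\ge L-\delta$. Also $I(E_j;Z_j|A)\le L$ and $I(E;S|A)\le L$. Since $U_j$ is a function of $(A,Z_j)$, Lemma~\ref{lem:pot} gives
\begin{align*}
C(\cH)&\ge\sum_jH(E_j|A,Z_j)-H(E|A,Z)\\
&\ge\sum_jH(E_j|A)-H(E|A)-\delta\\
&\ge(m-1)L+\sum_jH(E_j|A,S)-H(E|A,S)-\delta .
\end{align*}
Every message in $E$ belongs to exactly two of the lists $E_j$. Shearer's inequality~\cite{Shearer} therefore gives $\sum_jH(E_j|A,S)\ge2H(E|A,S)$. Finally,
\[
H(E|A,S)\ge H(Z|A,S)-H(Z|A,E)\ge(m-1)L-\delta .
\]
Thus $C(\cH)\ge2(m-1)L-\delta$, and~\eqref{eq:avg} completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:general}}
\begin{IEEEproof}
Fix a party $i$ and split the others into sets $\cT$ and $\mathcal B$ of size $t$. Take the two groups $\{i\}$ and $\mathcal B$, so that $E_1=E_2=E$. Let $\xi$ be a sharing of $\mathbf 1$ with zero shares on $\cT$. For uniform $X=(f,g)$, the input $X'=(f+\xi,g)$ is also uniform, and $X'_\cT=X_\cT$.

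We couple two executions that have the same view for $\cT$. First run the protocol on $X'$, obtaining $A$, $E'$, $U'_j$, $V'_j$ and the output $w'$. Then draw $(V_1,V_2)$ from the conditional law of the group views in a run on $X$, given $(X,A)$, using fresh randomness. If that conditional law is undefined, let $V_j$ record only the group's inputs and its messages with $\cT$. In either case $V_j$ determines $U'_j$.

Whether the protocol is run on $X$ or on $X'$, the law of $(X,A)$ is within $\varepsilon$ of that of $(X,\mathrm{Sim}(X_\cT))$. So $(X,A,V_1,V_2)$ is within $2\varepsilon$ of a true run on $X$. Let $w$ be its output. Each group has at most $t$ members, so privacy and (S1) give
\[
H(y|V_j)\ge L-\delta .
\]

With probability at least $1-4\varepsilon$, both outputs are correct. Then $w'-w$ is a sharing of $(x+\mathbf 1)*y-x*y=y$, and its shares on $\cT$ are zero. By (S2), each party outside $\cT$ recovers $y$ from its own two outputs. Hence $H(y|V_j,V'_j)\le\delta$.

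By (R1) and the construction, $V'_j$ is independent of $(y,V_j)$ given $(U'_j,E')$. Therefore $H(y|V_j,E')\le\delta$. For $j=1,2$ we obtain
\begin{align*}
H(E'|U'_j)\ \ge\ H(E'|V_j)&=I(E';y|V_j)+H(E'|V_j,y)\\
&\ge L-\delta+H(E'|V_j,A,X)\\
&=L-\delta+H(E'|A,X').
\end{align*}
By Lemma~\ref{lem:pot}, the messages between $i$ and $\mathcal B$ have total length at least $2L-\delta$. Exchanging $\cT$ and $\mathcal B$ gives the same bound between $i$ and $\cT$. So the messages at party $i$ have total length at least $4L-\delta$. Summing over $i$ counts each message twice, which gives $C\ge2nL-\delta$.
\end{IEEEproof}

\section{Conclusion and open problems}\label{sec:conc}
We determined the cost of multiplying threshold-shared values at $n=2t+1$ for all arithmetic protocols, and for all protocols when $n=3$. We also determined the cost of degree reduction for all protocols and of triple generation for arithmetic ones. In particular, the constant achieved by ATLAS is optimal in the arithmetic model.

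Three questions remain. First, for $n\ge5$ and non-arithmetic protocols, we only place the cost of multiplication between $2n$ and $4nt/(t+1)$. Lemma~\ref{lem:dim} adds perturbations at different parties, and we do not have an entropy version of that step. Second, our bounds assume that the product is output in a linear threshold scheme. They do not cover packed sharing or circuit protocols that never form such a sharing. Third, when $n>2t+1$, the honest parties other than $i$ no longer form a coalition, and the exact cost of multiplication is unknown.

\appendices
\section{Proof of Theorem~\ref{thm:triple}}
Section~\ref{sec:protocol} gives the upper bound. For the lower bound, let $K$ be the field of rational functions over $\Q$ in the parties' random elements.

The argument of Lemma~\ref{lem:der}(a) shows that the outputs are sharings of $a$, $b$ and $a*b$ over $K$. The argument of Lemma~\ref{lem:der}(b), with $(a,b)$ in place of $u$, shows that the $2L$ entries of $(a,b)$ are algebraically independent over the field of any coalition. So for every coalition and all $\alpha,\beta\in K^L$, some derivation vanishes on that field and sends $(a,b)$ to $(\alpha,\beta)$.

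Fix $\cT$ and $\cH$ as in Section~\ref{sec:mainproof}. Define traces as before, except that $\kappa\in Y=K^{3L}$ now lists $\rho_j(0,\cdot)$ applied to the perturbations of the three output shares of $j$. Let $N_j$ be the space of traces of silent perturbations. It is again the kernel of a matrix $M_j$ over $K_{\{j\}}$. Put
\[
Y_0=\{(\alpha,\beta,\alpha*b+a*\beta):\alpha,\beta\in K^L\},\qquad Y_1=\{(0,0,u):u\in K^L\}.
\]

As in Step 2, traces that agree on the edges come from a derivation $D$ that vanishes on $K_\cT$. Then every $\kappa_j$ equals $D(a,b,a*b)$, which lies in $Y_0$. Conversely, every derivation that vanishes on $K_\cT$ gives such traces, and $(Da,Db)$ can be prescribed. This proves hypothesis (i) of Lemma~\ref{lem:dim}.

Taking $(Da,Db)=(\mathbf 1,0)$ gives $z\in K^c$ with $M_j(z_j,(\mathbf 1,0,b))=0$ for all $j\in\cH$. Fix $i\in\cH$ and $u\in K^L$. Apply a derivation $\Delta$ that vanishes on $K_{\cH\setminus\{i\}}$ and has $\Delta b=u$. This yields $(\Delta z_j,(0,0,u))\in N_j$ for all $j\ne i$, which is hypothesis (ii).

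Here $d_0=2L$ and $d_1=L$, so $C(\cH)\ge4(m-1)L$. By~\eqref{eq:avg}, $C\ge4n(n-1)L/(t+1)$.\hfill$\blacksquare$

\end{document}
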